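\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{stat}[theorem]{Statement}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ie}[1]{{}^{e}\hskip-.1em{#1}}
\newcommand{\dv}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Good elements and good generating sequences]
{The symmetric invariants of centralizers: good elements and good generating
sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

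\subjclass{17B35, 17B20, 13A50, 14L24}
\keywords{symmetric invariant, centralizer, Slodowy grading, nilpotent bicone,
cyclic element}

\begin{abstract}
Let $e$ be a nilpotent element of a simple Lie algebra $\g$ of rank $\ell$, the
ground field being algebraically closed of characteristic zero. Charbonnel and
Moreau call $e$ good when $\ell$ homogeneous symmetric invariants of its
centralizer $\g^{e}$ cut out a subvariety of codimension $\ell$ in
$(\g^{e})^{*}$. The main theorem of \cite{CM2} asserts that this happens exactly
when some basic invariants of $\g$ have algebraically independent initial
components on the Slodowy slice at $e$. We show that this theorem is false as
stated: the elements of the orbit $C_3(a_1)$ in type $F_4$ are good and admit no
such basic invariants. The equivalence becomes true once the $\ell$ invariants
of $\g^{e}$ are required to be initial components of invariants of $\g$, and we
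give short proofs of both its implications.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Throughout, $\kk$ is an algebraically closed field of characteristic zero, and
$\g$ is a simple Lie algebra of rank $\ell$ over $\kk$, with adjoint group $G$
and Killing form $\dv{.}{.}$. Fix an $\mathfrak{sl}_2$-triple $(e,h,f)$ of $\g$,
write $\g^{e}$ and $\g^{f}$ for the centralizers of $e$ and $f$, and set
$$r:=\dim\g^{e},\qquad I:=\mathrm{S}(\g)^{\g},\qquad S:=\mathrm{S}(\g^{e}).$$
By means of the Killing form, $I$ is an algebra of functions on $\g$, and $S$ is
the algebra of polynomial functions on $\g^{f}\simeq(\g^{e})^{*}$.

For $p$ in $I$, define $\kappa(p)\in S$ by $\kappa(p)(y):=p(e+y)$. If $p$ is
homogeneous and nonzero, its \emph{initial component} $\ie{p}$ is the nonzero
homogeneous component of lowest degree of $\kappa(p)$. Panyushev, Premet and
Yakimova \cite{PPY} introduced these components in order to study the algebra
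$S^{\g^{e}}$ of symmetric invariants of $\g^{e}$.

\subsection{}
The following two notions come from \cite{PPY} and \cite{CM1} respectively.

\begin{defi}\label{d:good}
(i) A homogeneous generating sequence $q_1,\ldots,q_\ell$ of $I$ is
\emph{good for $e$} if $\ie{q_1},\ldots,\ie{q_\ell}$ are algebraically
independent over $\kk$.

(ii) The element $e$ is \emph{good} if $S^{\g^{e}}$ contains $\ell$ homogeneous
elements whose nullvariety in $\g^{f}$ has codimension $\ell$.
\end{defi}

In type $A$, every nilpotent element is good \cite[Theorem 5.4]{PPY}. For an
arbitrary $\g$, the main theorem of Charbonnel and Moreau in \cite{CM2} reads as
follows.

\begin{stat}[{\cite[Theorem 1.4]{CM2}}]\label{s:CM}
The element $e$ is good if and only if $I$ has a generating sequence which is
good for $e$.
\end{stat}

The ``if'' part is the main result of \cite{CM1}. The ``only if'' part had been
proposed as \cite[Conjecture 7.11]{CM1}.

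\subsection{}
The purpose of this note is to simplify the proof of Statement~\ref{s:CM}. This
cannot be done for the statement as it stands, because its ``only if'' part is
false.

\begin{theorem}\label{t:counter}
Let $\g$ be of type $F_4$ and let $e$ be in the orbit $C_3(a_1)$. Then $e$ is
good, and no generating sequence of $I$ is good for $e$.
\end{theorem}

The proof is a computation by hand with seven roots. We know of no earlier
counterexample.

To correct the statement, denote by $A_0$ the linear span of the initial
components $\ie{p}$ of all nonzero homogeneous $p$ in $I$. It is a graded
subalgebra of $S$, since $\ie{(pq)}=\ie{p}\,\ie{q}$. Let $\cN$ be the
nullvariety in $\g^{f}$ of its augmentation ideal $A_{0,+}$.

\begin{theorem}\label{t:main}
For any $\g$ and $e$, the following conditions are equivalent:
\begin{enumerate}
\item[{\rm (1)}] some generating sequence $q_1,\ldots,q_\ell$ of $I$ is good
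for $e$,
\item[{\rm (2)}] $\cN$ has dimension $r-\ell$,
\item[{\rm (3)}] $e$ is good and $S^{\g^{e}}$ is integral over $A_0$.
\end{enumerate}
For a sequence as in {\rm (1)}, the elements $\ie{q_1},\ldots,\ie{q_\ell}$
generate $A_0$ and form a regular sequence in $S$.
\end{theorem}

Thus Statement~\ref{s:CM} becomes true if the $\ell$ invariants of
Definition~\ref{d:good}(ii) are required to be initial components of elements
of $I$, not necessarily of generators. The implication $(1)\Rightarrow(3)$
contains the whole ``if'' part of Statement~\ref{s:CM}. The implication
$(2)\Rightarrow(1)$ is \cite[Theorem 1.5]{CM2}, which occupies Sections 2 and 3
of that paper. What fails in \cite{CM2} is the passage, in its Section 4, from
the goodness of $e$ to Condition (2); see Remark~\ref{r:fail}. We do not
determine all the orbits for which Statement~\ref{s:CM} fails.

\subsection{}\label{ss:not}
We now fix notation and list the results that will be quoted.

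For a graded space $M$, we write $M^{[m]}$ for its component of degree $m$ and
$M_+$ for the sum of its components of positive degree. Besides its standard
grading, $S$ carries the \emph{Slodowy grading}, in which an element $x$ of
$\g^{e}$ with $[h,x]=jx$ has degree $j+2$. For subspaces of $S$, the superscript
$[m]$ always refers to the Slodowy grading, and $\deg$ always denotes the
standard degree. Invariance under the one-parameter subgroup generated by $h$
gives
$$\kappa(I^{[d]})\subset S^{[2d]}.$$
Since $\g=[\g,e]\oplus\g^{f}$, the morphism
\begin{equation}\label{e:slice}
G\times\g^{f}\longrightarrow\g,\qquad (g,y)\longmapsto g(e+y)
\end{equation}
is smooth at $(1,0)$. In particular, $\kappa$ is injective.

The proofs use no result of \cite{CM1} or \cite{CM2}. Apart from textbook
material, they rely on the following facts.
\begin{enumerate}
\item[(F1)] The algebra $A_0$ is contained in $S^{\g^{e}}$
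\cite[Proposition 0.1]{PPY}.
\item[(F2)] The index of $\g^{e}$ is $\ell$ \cite{CM}. So $S^{\g^{e}}$ has
transcendence degree at most $\ell$.
\item[(F3)] If $q_1,\ldots,q_\ell$ is good for $e$, then
$\sum_i\deg\ie{q_i}=(r+\ell)/2$. This is \cite[Theorem 2.1]{PPY}, which applies
by (F2).
\item[(F4)] If $\n$ is the nilradical of a Borel subalgebra, then
$\dim(G.e\cap\n)=\frac12\dim G.e$ (Spaltenstein, Steinberg; see
\cite[Theorem 3.3.7]{CG}).
\item[(F5)] In a simple Lie algebra, a sum of nonzero root vectors, one for each
simple root and one for the lowest root, is regular semisimple
\cite[\S 6]{Ko}. Such a sum is called a \emph{cyclic element}.
\end{enumerate}
By (F1) and (F2), $\cN$ is a nonempty fiber of a morphism from $\g^{f}$ to a
variety of dimension at most $\ell$. Hence, in all cases,
\begin{equation}\label{e:lower}
\dim\cN\geq r-\ell .
\end{equation}

\subsection{}
Here are the ideas of the proofs and their sources.

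For $(2)\Rightarrow(1)$, we keep from \cite{CM2} the algebra $A$ which deforms
$I$ to $A_0$ along a parameter $t$, and the projection given by the trace of a
finite extension. The new step is to compose this projection with
$\partial/\partial t$. The result is a derivation of $A$ sending $t$ to $1$,
which prevents the number of generators from jumping at $t=0$. This is in the
spirit of Zariski's lemma on derivations \cite{Za}.

For $(1)\Rightarrow(2)$, we bound the dimension of the variety of lines through
$e$ in the nilpotent cone. This variety is a fiber of the nilpotent bicone of
\cite{CMb}. The bound is an elementary case of the isotropy of the global
nilpotent cone, due to Laumon and Faltings, and we prove it by adapting
Ginzburg's argument \cite{Gi}. The idea of deducing a local flatness statement
from Higgs fields on $\mathbb{P}^1$ appears in \cite[Appendix B.4]{BKV}, where
it is credited to Drinfeld.

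In the counterexample, the initial components of the invariants of degrees $8$
and $12$ are the square and the cube of one linear form. Relations of this kind
among leading coefficients of invariants are known in the study of Hitchin
systems \cite{CDT}, and they suggested the example.

Section~\ref{s:ca} contains the commutative algebra, and Theorem~\ref{t:main} is
proven in Section~\ref{s:main}. Theorem~\ref{t:counter} is proven in
Section~\ref{s:counter}; its proof uses only (F1) and (F5), and can be read
first.

\section{A result on commutative algebra}\label{s:ca}

In this section, $S$ may be any polynomial algebra over $\kk$ in $r$ variables
of positive degrees. Let $R$ be the localization of $\kk[t]$ at the ideal
$t\kk[t]$, and let $K:=R[t^{-1}]=\kk(t)$. Grade $S_R:=R\otimes_{\kk}S$ by giving
degree $0$ to $R$, and let $\varepsilon\colon S_R\to S$ be the evaluation at
$t=0$. We consider a graded $R$-subalgebra $A$ of $S_R$ such that:
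\begin{enumerate}
\item[(C1)] $A[t^{-1}]$ is a polynomial algebra over $K$ in $\ell$ homogeneous
elements,
\item[(C2)] $A=S_R\cap A[t^{-1}]$,
\item[(C3)] the algebra $S/S\varepsilon(A_+)$ has Krull dimension $r-\ell$.
\end{enumerate}

\begin{lemma}\label{l:retr}
There is a degree-preserving $A$-linear map $\rho\colon S_R\to A$ with
$\rho(1)=1$.
\end{lemma}

\begin{proof}
By (C3), some homogeneous elements $u_1,\ldots,u_{r-\ell}$ of $S_+$ form a
system of parameters of $S/S\varepsilon(A_+)$. Set
$C:=A[u_1,\ldots,u_{r-\ell}]$. There is $m_0$ such that $\varepsilon$ maps
$(S_RC_+)^{[m]}$ onto $S^{[m]}$ for all $m>m_0$. For these $m$, Nakayama's lemma
gives $(S_RC_+)^{[m]}=S_R^{[m]}$. By induction on the degree, the $C$-module
$S_R$ is generated by the spaces $S^{[m]}$ with $m\leq m_0$. So $S_R$ is finite
over $C$.

It follows that $C$ has transcendence degree $r$ over $R$. As $A$ has
transcendence degree $\ell$, the $u_i$ are algebraically independent over $A$.
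By (C1) and (C2), $A$ is an intersection of two integrally closed domains. Hence
$A$ is integrally closed, and so is the polynomial algebra $C$ over $A$.

Therefore the trace from the fraction field of $S_R$ to that of $C$ maps $S_R$
into $C$. Divide it by the degree of the extension, and then set all the $u_i$
equal to $0$. This gives an $A$-linear map $\rho'\colon S_R\to A$ with
$\rho'(1)=1$. For $s$ in $S_R^{[m]}$, let $\rho(s)$ be the component of degree
$m$ of $\rho'(s)$. The resulting map $\rho$ has the required properties.
\end{proof}

\begin{prop}\label{p:ca}
The $\kk$-space $\varepsilon(A)_+/\varepsilon(A)_+^{2}$ has dimension $\ell$.
\end{prop}

\begin{proof}
For $a$ in $A$, set $D(a):=\rho(\partial a/\partial t)$. Since $\rho$ is
$A$-linear, $D$ is a $\kk$-derivation of $A$. It preserves degrees and $D(t)=1$.
So it acts on each homogeneous component of $M:=A_+/A_+^{2}$, and there
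$$D\circ t-t\circ D=\mathrm{id}.$$

The $R$-module $M^{[m]}$ is finitely generated, being a subquotient of
$S_R^{[m]}$. So its torsion submodule $T$ has finite dimension over $\kk$.
Moreover, $T$ is stable under $D$, because $t^{k}v=0$ implies
$$t^{k+1}D(v)=D(t^{k+1}v)-(k+1)t^{k}v=0 .$$
Thus the identity of $T$ is a commutator. It has trace zero, whence $T=0$.

As a result, $M$ is a free $R$-module. Its rank is the dimension over $K$ of
$M[t^{-1}]$, which is $\ell$ by (C1). By (C2), the kernel of $\varepsilon$ in
$A$ is $tA$, so that $\varepsilon(A)_+/\varepsilon(A)_+^{2}\simeq M/tM$.
\end{proof}

\begin{rema}
In \cite[Proposition 2.10]{CM2}, polynomiality is asserted with the
Cohen--Macaulay property in place of (C3). This property is not sufficient. Let
$S=\kk[a,b,c]$, with $a,b,c$ of degrees $1,1,2$, and consider
$$\kk[t,\,a^{2},\,ab,\,b^{2}+tc,\,a^{2}c]\simeq
\kk[t,X,Y,Z,W]/(XZ-Y^{2}-tW).$$
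This algebra is Cohen--Macaulay, and it becomes $\kk[t,t^{-1},X,Y,Z]$ when $t$
is inverted. Its quotient by $t$ embeds into $S$, which gives the analogue of
(C2). But this quotient is singular.
\end{rema}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

\subsection{}
We return to $S=\mathrm{S}(\g^{e})$, equipped with the Slodowy grading.

\begin{lemma}\label{l:gr}
\begin{enumerate}
\item[{\rm (i)}] For all $d$, the space $I^{[d]}$ has a basis whose initial
components form a basis of $A_0^{[2d]}$.
\item[{\rm (ii)}] Nonzero homogeneous elements $q_1,\ldots,q_\ell$ of $I_+$ form
a generating sequence which is good for $e$ if and only if
$\ie{q_1},\ldots,\ie{q_\ell}$ generate $A_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Filter $I^{[d]}$ by the order of vanishing of $\kappa(p)$ at $0$. As
$\kappa$ is injective, the filtration ends with $\{0\}$. Taking initial
components identifies the associated graded space with $A_0^{[2d]}$. So any
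basis adapted to the filtration is suitable.

(ii) If the sequence is good for $e$, then $\kk[\ie{q_1},\ldots,\ie{q_\ell}]$
has dimension $\dim I^{[d]}$ in degree $2d$. So it is equal to $A_0$ by (i).

Conversely, suppose that the $\ie{q_i}$ generate $A_0$, and choose monomials in
them forming a basis of $A_0^{[2d]}$. The same monomials in the $q_i$ are
linearly independent, since their initial components are. By (i), they form a
basis of $I^{[d]}$. Hence the $q_i$ generate $I$, and so they are algebraically
independent. Then the chosen monomials are all the monomials of their degree,
and the $\ie{q_i}$ are algebraically independent too.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(1)$]
Let $\sigma\colon K\otimes_\kk I\to K\otimes_\kk S$ be the morphism of
$K$-algebras given by $\sigma(p)(y):=p(e+ty)$ for $p$ in $I$. It is injective
since $\kappa$ is, and it doubles degrees. So the algebra
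$$A:=S_R\cap\sigma(K\otimes_\kk I)$$
satisfies (C1) and (C2).

Let $(p_j)$ be a basis of $I^{[d]}$ as in Lemma~\ref{l:gr}(i), and set
$a_j:=t^{-\deg\ie{p_j}}\sigma(p_j)$. Then $a_j$ is in $A$ and
$\varepsilon(a_j)=\ie{p_j}$. The $\ie{p_j}$ being linearly independent, a
$K$-linear combination of the $a_j$ lies in $S_R$ only if its coefficients lie
in $R$. Hence $(a_j)$ is a basis of the $R$-module $A^{[2d]}$, and
$\varepsilon(A)=A_0$.

So Condition (2) is Condition (C3). By Proposition~\ref{p:ca}, the space
$A_{0,+}/A_{0,+}^{2}$ is spanned by the classes of $\ell$ initial components
$\ie{q_1},\ldots,\ie{q_\ell}$. These generate the graded algebra $A_0$, and
Lemma~\ref{l:gr}(ii) gives (1).
\end{proof}

\subsection{}
Let $B$ be a Borel subgroup of $G$, let $\mathfrak{b}$ be its Lie algebra, and
let $\n=\mathfrak{b}^{\perp}$ be the nilradical of $\mathfrak{b}$. Set
$n:=\dim\n$. Then $\dim\g=2n+\ell$, and the degrees $d_1,\ldots,d_\ell$ of a
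homogeneous generating sequence of $I$ have sum $n+\ell$. Consider the nilpotent
bicone
$$\mathcal{W}:=\{(x,y)\in\g\times\g\;;\;x+zy\text{ is nilpotent for all }
z\in\kk\}.$$

\begin{lemma}\label{l:bicone}
\begin{enumerate}
\item[{\rm (i)}] The variety $\mathcal{W}\cap(\n\times\g)$ has dimension at
most $2n$.
\item[{\rm (ii)}] The variety
$\mathcal{W}_e:=\{y\in\g\;;\;(e,y)\in\mathcal{W}\}$ has dimension at most
$n+(r-\ell)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $U$ be the smooth locus of an irreducible component of
$\mathcal{W}\cap(\n\times\g)$. For $u=(x,y)$ in $U$, write $u(z):=x+zy$. There
are finitely many nilpotent orbits, so one of them, say $G.v$, contains $u(z)$
for all $(u,z)$ in a dense open subset of $U\times\kk$. Let $P$ be the
Jacobson--Morozov parabolic subgroup of $v$, with Lie algebra $\p$. It contains
the stabilizer of $v$, and $v$ lies in $\p^{\perp}$. Composing
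$(u,z)\mapsto u(z)$ with $g(v)\mapsto gP$, we get a rational map
$$\varphi\colon U\times\mathbb{P}^{1}\dashrightarrow G/P .$$
Its source is smooth and its target is projective. So its indeterminacy locus
has codimension at least $2$, and does not dominate $U$. After shrinking $U$, we
may assume that $\varphi$ is a morphism. Since $B$ has finitely many orbits in
$G/P$, we may also assume that $\varphi(U\times\{0\})$ lies in a single
$B$-orbit.

The cotangent bundle $T^{*}(G/P)$ is the subbundle of $G/P\times\g$ with fiber
$g(\p^{\perp})$ at $gP$. The point
$$\psi_z(u):=(\varphi(u,z),u(z))$$
belongs to it for general $(u,z)$, hence for all $(u,z)$ in $U\times\kk$. Let
$\theta$ be the Liouville form of $T^{*}(G/P)$. Fix $u$ in $U$ and $\xi$ in
$T_uU$, and consider the function
$$F(z):=(\psi_z^{*}\theta)(\xi)=
\bigl\langle u(z),\,\dd\varphi_{(u,z)}(\xi,0)\bigr\rangle .$$
Let $E$ be the pullback to $\mathbb{P}^{1}$ of the tangent bundle of $G/P$ by
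$\varphi(u,.)$. Then $z\mapsto\dd\varphi_{(u,z)}(\xi,0)$ is a global section of
$E$. The map $z\mapsto u(z)$ is a section of $E^{*}$ over $\kk$, with at most a
simple pole at infinity. So $F$ is a polynomial of degree at most $1$.

The vector $\dd\varphi_{(u,0)}(\xi,0)$ is tangent to a $B$-orbit, so it is
represented by an element of $\mathfrak{b}$. As $u(0)$ is in
$\n=\mathfrak{b}^{\perp}$, we get $F(0)=0$. Therefore $F(1)+F(-1)=0$, that is,
$$\psi_1^{*}\theta+\psi_{-1}^{*}\theta=0 .$$
Differentiating, we see that the morphism
$$(\psi_1,\psi_{-1})\colon U\longrightarrow T^{*}(G/P)\times T^{*}(G/P)$$
pulls the symplectic form back to zero. Its differential is injective, because
$(x,y)\mapsto(x+y,x-y)$ is a linear isomorphism. Hence
$\dim U\leq 2\dim G/P\leq 2n$.

(ii) Over the points of $G.e$, the fibers of the first projection of
$\mathcal{W}$ are all isomorphic to $\mathcal{W}_e$. So, by (i),
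$$\dim\mathcal{W}_e+\dim(G.e\cap\n)\leq 2n .$$
By (F4), $\dim(G.e\cap\n)=n-(r-\ell)/2$, and (ii) follows.
\end{proof}

\begin{prop}\label{p:codim}
Let $q_1,\ldots,q_\ell$ be any homogeneous generating sequence of $I$, and set
$\delta_i:=\deg\ie{q_i}$. Then the nullvariety $V$ of
$\ie{q_1},\ldots,\ie{q_\ell}$ in $\g^{f}$ has codimension at least
$\delta_1+\cdots+\delta_\ell-(r-\ell)/2$.
\end{prop}

\begin{proof}
Let $y$ be in $\g$, and let $\bar y$ be its projection to $\g^{f}$ along
$[\g,e]$. Since the morphism \eqref{e:slice} is smooth at $(1,0)$, we can write
$$e+zy=g(z)(e+w(z)),\qquad g(z)\in G(\kk[[z]]),\quad g(0)=1,\quad
w(z)\in z\g^{f}[[z]].$$
Comparing the terms of order one gives $w(z)\equiv z\bar y$ modulo $z^{2}$.
Hence
$$q_i(e+zy)=\kappa(q_i)(w(z))\equiv z^{\delta_i}\;\ie{q_i}(\bar y)
\pmod{z^{\delta_i+1}} .$$

Let $c$ be the codimension of $V$. The closed cone $V+[\g,e]$ has dimension
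$2n+\ell-c$, and for $y$ in it, $q_i(e+zy)$ is divisible by $z^{\delta_i+1}$.
The coefficients of $z^{k}$ in $q_i(e+zy)$, for $1\leq i\leq\ell$ and
$\delta_i<k\leq d_i$, are $n+\ell-\sum_i\delta_i$ homogeneous polynomials of
positive degree in $y$. Their nullvariety in $V+[\g,e]$ therefore has dimension
at least
$$(2n+\ell-c)-\Bigl(n+\ell-\sum_i\delta_i\Bigr)=n-c+\sum_i\delta_i .$$
On this nullvariety all the $q_i(e+zy)$ vanish identically, so it is contained
in $\mathcal{W}_e$. The proposition now results from Lemma~\ref{l:bicone}(ii).
\end{proof}

\subsection{}
We can now finish the proof of the theorem.

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $q_1,\ldots,q_\ell$ be good for $e$. By Lemma~\ref{l:gr}(ii), the $\ie{q_i}$
generate $A_0$, so their nullvariety is $\cN$. By (F3) and
Proposition~\ref{p:codim}, its codimension is at least
$$\frac{r+\ell}{2}-\frac{r-\ell}{2}=\ell .$$
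With \eqref{e:lower}, this proves (2). It also shows that the $\ie{q_i}$ form a
regular sequence and, by (F1), that $e$ is good.

Integrality follows by the argument of \cite[Corollary 2.4]{CM1}, which we
recall. Complete the $\ie{q_i}$ to a homogeneous system of parameters of $S$ by
elements $u_1,\ldots,u_{r-\ell}$. Any $a$ in $S^{\g^{e}}$ satisfies a monic
equation over $A_0[u_1,\ldots,u_{r-\ell}]$. By (F2), $a$ is algebraic over
$A_0$, so the $u_i$ are algebraically independent over $A_0[a]$. Setting them
equal to $0$ in the equation shows that $a$ is integral over $A_0$. Thus (1)
implies (3).

Suppose (3). Every element of $S^{\g^{e}}$ which is homogeneous of positive
standard degree satisfies a monic equation whose other coefficients are in
$A_{0,+}$. So it vanishes on $\cN$. As $e$ is good, $\dim\cN\leq r-\ell$, and
(2) follows from \eqref{e:lower}. The implication $(2)\Rightarrow(1)$ has been
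proven above.
\end{proof}

\section{Proof of Theorem \ref{t:counter}}\label{s:counter}

\subsection{}
In this section, $\g$ has type $F_4$. Identify a Cartan subalgebra and its dual
with $\kk^{4}$, so that the roots are the permutations of $(\pm1,\pm1,0,0)$ and
$(\pm1,0,0,0)$, and the half-integral vectors $\frac12(\pm1,\pm1,\pm1,\pm1)$.
Choose root vectors $X_\alpha$ with $[X_\alpha,X_{-\alpha}]=\alpha^{\vee}$. We
need the seven roots
\begin{gather*}
\beta_0:=(0,0,1,1),\quad \beta_1:=(-1,0,-1,0),\quad
\beta_2:=(1,-1,0,0),\quad \beta_3:=(0,1,0,0),\\
\beta_4:=\tfrac12(-1,-1,1,-1),\quad \mu:=(-1,-1,0,0),\quad
\nu:=\tfrac12(-1,-1,-1,-1).
\end{gather*}
They provide the extended Dynkin diagrams of three root subsystems:
$$\begin{array}{l|c|l|c|l}
\text{roots }(a_1,\ldots,a_4)&\text{type}&\text{base}&\text{lowest}&
\text{relation}\\ \hline
\text{all}&F_4&\beta_1,\beta_2,\beta_3,\beta_4&\beta_0&
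\beta_0+2\beta_1+3\beta_2+4\beta_3+2\beta_4=0\\
a_3=a_4&C_3&\nu,\beta_3,\beta_2&\beta_0&\beta_0+\beta_2+2\beta_3+2\nu=0\\
a_3=a_4=0&B_2&\beta_2,\beta_3&\mu&\mu+\beta_2+2\beta_3=0
\end{array}$$
Consider the $\mathfrak{sl}_2$-triple
$$e:=X_{\beta_0}+X_{\beta_2}+X_{\beta_3},\qquad h:=(4,2,1,1),\qquad
f:=X_{-\beta_0}+4X_{-\beta_2}+3X_{-\beta_3}.$$
Four roots vanish on $h$ and six take the value $1$, so $r=4+4+6=14$. Hence $e$
lies in the only nilpotent orbit of dimension $38$, which is $C_3(a_1)$. Set
$$w_1:=X_{\mu},\qquad w_2:=X_{\nu},\qquad w_3:=X_{\beta_1}+X_{\beta_4}.$$

Every root $\alpha$ satisfies $|\alpha(h)|\leq6$, with equality only for
$\alpha=\pm\mu$, and the half-integral roots satisfy $|\alpha(h)|\leq4$. We have
\begin{equation}\label{e:weights}
\mu(h)=-6,\qquad\beta_1(h)=-5,\qquad\nu(h)=-4,\qquad\beta_4(h)=-3 .
\end{equation}
Subtracting $\beta_0$, $\beta_2$ or $\beta_3$ lowers these values by $2$ and
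leaves $\nu$ and $\beta_4$ half-integral, so it never gives a root. Hence
$w_1,w_2,w_3$ are in $\g^{f}$.

Let $q_2,q_6,q_8,q_{12}$ be an arbitrary homogeneous generating sequence of $I$,
now indexed by the degrees.

\begin{lemma}\label{l:cyc}
\begin{enumerate}
\item[{\rm (i)}] For some $c\neq0$ and all $z$ in $\kk$, we have
$q_6(e+zw_3)=0$ and $q_{12}(e+zw_3)=cz^{4}$.
\item[{\rm (ii)}] For some $c'\neq0$ and all $z$ in $\kk$, we have
$q_6(e+zw_2)=c'z^{2}$.
\item[{\rm (iii)}] Neither $q_8$ nor $q_{12}$ vanishes at $e+w_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider roots $\gamma_i$ whose integral linear relations are the multiples of
one relation $\sum_i m_i\gamma_i=0$, with $m_i\geq0$. By invariance under the
maximal torus, the value of an element of $I$ at $\sum_i c_iX_{\gamma_i}$ is a
polynomial in the monomial $\prod_i c_i^{m_i}$. We apply this to the three
relations of the table; in the last one, $\beta_0$ is included with coefficient
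$0$.

(i) The monomial has degree $12$, and its value at $e+zw_3$ is $z^{4}$. So
$q_2,q_6,q_8$ vanish at $e+zw_3$, and $q_{12}(e+zw_3)=cz^{4}$. By (F5), $e+w_3$
is regular semisimple. In particular it is not nilpotent, and $c\neq0$.

(ii) The monomial has degree $6$, and its value at $e+zw_2$ is $z^{2}$. So $q_2$
and $q_8$ vanish at $e+zw_2$, and $q_6(e+zw_2)=c'z^{2}$. By (F5), $e+w_2$ is a
nonzero semisimple element of the subalgebra of type $C_3$. It is therefore
conjugate to a vector with $a_3=a_4$, and it is not regular in $\g$. If $c'$
were zero, the invariants would take the same values at $e+w_2$ as at a nonzero
multiple of $e+w_3$. These two semisimple elements would be conjugate, which is
impossible since the second one is regular.

(iii) The monomial has degree $4$, so $q_2$ and $q_6$ vanish at $e+w_1$. The
nilpotent element $X_{\beta_0}$ commutes with the subalgebra of type $B_2$.
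Hence, by (F5), the semisimple component of $e+w_1$ is the cyclic element
$X_{\beta_2}+X_{\beta_3}+X_\mu$ of this subalgebra. It is conjugate to a nonzero
vector $(a_1,a_2,0,0)$, and $a_1^{2}+a_2^{2}=0$ since $q_2$ vanishes there. So
this vector is a nonzero multiple of $(1,\mathrm{i},0,0)$, with
$\mathrm{i}^{2}=-1$.

For $d=8$ and $d=12$, the polynomial
$$P_d:=\sum_{j<k}\bigl((a_j+a_k)^{d}+(a_j-a_k)^{d}\bigr)$$
is half the sum of the $d$-th powers of the long roots. So it is the restriction
of an element of $I^{[d]}$, which is congruent to a multiple of $q_d$ modulo
$q_2$ and $q_6$. Now
$$P_d(1,\mathrm{i},0,0)=(1+\mathrm{i})^{d}+(1-\mathrm{i})^{d}+8$$
equals $40$ for $d=8$ and $-120$ for $d=12$. Hence $q_d(e+w_1)\neq0$.
\end{proof}

\subsection{}
Let $x$ be the root vector of weight $-\mu$ such that $\dv{x}{w_1}=1$. Complete
it to a basis of $\g^{e}$ made of eigenvectors of $\mathrm{ad}\,h$. Then $x$ has
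Slodowy degree $8$. The other basis vectors have Slodowy degree at most $7$, and
they vanish at $w_1$ as functions on $\g^{f}$.

\begin{proof}[Proof of Theorem \ref{t:counter}]
We first show that the sequence $q_2,q_6,q_8,q_{12}$ is not good for $e$. A
monomial of Slodowy degree $16$ other than $x^{2}$ has standard degree at least
$3$. A monomial of Slodowy degree $24$ other than $x^{3}$ has standard degree at
least $4$. The coefficient of $x^{2}$ in $\kappa(q_8)$ is $q_8(e+w_1)$, and that
of $x^{3}$ in $\kappa(q_{12})$ is $q_{12}(e+w_1)$. Both are nonzero by
Lemma~\ref{l:cyc}(iii). So, after rescaling $q_8$ and $q_{12}$,
\begin{equation}\label{e:exp}
\kappa(q_8)=x^{2}+a+\cdots,\qquad\kappa(q_{12})=x^{3}+b+\cdots,
\end{equation}
where $a$ is a cubic form, $b$ is a quartic form, and the dots stand for terms
of higher standard degree. In particular, $(\ie{q_8})^{3}=(\ie{q_{12}})^{2}$.
The generating sequence was arbitrary, so none is good for $e$.

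We now show that $e$ is good. Consider the quartic form
$$s:=3xa-2b .$$
We have $x(w_3)=0$, and $b(w_3)=c$ by Lemma~\ref{l:cyc}(i). So
$s(w_3)=-2c\neq0$. Then \eqref{e:exp} gives
$$\ie{(q_8^{3}-q_{12}^{2})}=x^{3}s .$$
By (F1), $x^{2}$ and $x^{3}s$ are in $S^{\g^{e}}$. Since $\g^{e}$ acts by
derivations on the domain $S$, so are $x$ and $s$. As $e$ is central in
$\g^{e}$, we obtain four homogeneous elements of $S^{\g^{e}}$:
$$e,\qquad x,\qquad\ie{q_6},\qquad s .$$
The polynomial $\kappa(q_6)$ has Slodowy degree $12$, so it has no linear term.
By Lemma~\ref{l:cyc}, (i) and (ii), $\ie{q_6}$ is then a quadratic form with
$\ie{q_6}(w_2)=c'$ and $\ie{q_6}(w_3)=0$.

Let $V$ be the nullvariety of the four invariants in $\g^{f}$, and suppose that
$$y=z_0f+z_1w_1+z_2w_2+z_3w_3$$
is in $V$. By \eqref{e:weights}, $\dv{e}{y}=z_0\dv{e}{f}$ and $\dv{x}{y}=z_1$.
So $z_0=z_1=0$. Again by \eqref{e:weights}, a basis vector of $\g^{e}$ which is
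nonzero at $w_2$ has Slodowy degree $6$, and one which is nonzero at $w_3$ has
Slodowy degree $5$ or $7$. As $\ie{q_6}$ has Slodowy degree $12$, there is no
term in $z_2z_3$ in $\ie{q_6}(y)$. Hence $\ie{q_6}(y)=c'z_2^{2}$ and $z_2=0$.
Finally, $s(y)=-2cz_3^{4}$, so $z_3=0$.

Thus the cone $V$ meets a subspace of dimension $4$ only at the origin, and its
codimension is at least $4$. Being defined by four equations, it has codimension
exactly $4=\ell$. So $e$ is good.
\end{proof}

\begin{rema}
The codimension of $V$ can be checked in a second way. By \eqref{e:exp}, for $y$
in $V+[\g,e]$, the values of $q_2,q_6,q_8,q_{12}$ at $e+zy$ are divisible by
$z^{2},z^{3},z^{3},z^{5}$ respectively. So the count in the proof of
Proposition~\ref{p:codim} applies with $1,2,2,4$ in place of the $\delta_i$. It
gives $\operatorname{codim}V\geq 9-(14-4)/2=4$.
\end{rema}

\begin{rema}\label{r:fail}
The example locates the error in \cite{CM2}. The four invariants
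$e,x,\ie{q_6},s$ are algebraically independent, and $\ie{q_2}$ is a nonzero
multiple of $e$. The products
$$q_2^{i}\,q_6^{j}\,q_8^{k}\,(q_8^{3}-q_{12}^{2})^{l}\,q_{12}^{m},
\qquad m\in\{0,1\},$$
form a basis of $I$. Up to scalars, their initial components are pairwise
distinct monomials in the four invariants. Hence
$$A_0=\kk[e,\ie{q_6},x^{2},x^{3},x^{3}s],$$
and $\cN$ is the nullvariety of $e,\ie{q_6},x$, of codimension $3$.

The invariant $xs$ vanishes on $\cN$. It is not integral over $A_0$, since it
belongs to the fraction field of the polynomial algebra
$\kk[e,\ie{q_6},x,x^{3}s]\supset A_0$ but not to this algebra. This contradicts
\cite[Lemma 4.1(ii)]{CM2}, on which \cite[Corollary 4.2]{CM2} and the ``only
if'' part of Statement~\ref{s:CM} rest.
\end{rema}

\end{document}
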